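\documentclass{article}
\usepackage[scale=0.8]{geometry}
\usepackage{amsfonts,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\usepackage[capitalise,nameinlink,noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HLL}{\text{HLL}}
\newcommand{\dt}{{\Delta t}}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\cU}{\mathcal U}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\title{Entropy stability of the HLLE and HLLC schemes for the Euler equations: keeping Einfeldt's wave speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper deals with the HLLE and HLLC schemes for an ideal gas, equipped with the usual wave speeds of Einfeldt. These speeds do not enclose the exact Riemann fan, so the classical proof of entropy stability does not apply. For every adiabatic index $1<\gamma\le 5/3$ and for arbitrary admissible data, the HLLE scheme is proved to satisfy fully discrete entropy inequalities under its usual CFL condition. They hold for all convex nondecreasing functions of the specific entropy at once, and they come with the minimum entropy principle. The same properties are established for the HLLC scheme, under an explicit CFL condition, whenever its three waves are ordered. This ordering is shown to hold automatically for $\gamma\ge 9/8$. The results are valid on unstructured meshes in any dimension. Explicit examples show that they do not extend to all Harten entropies, and that the ordering can fail when $\gamma$ is close to $1$.
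\end{abstract}

\section{Introduction}

This paper examines two standard finite volume schemes for the Euler equations of gas dynamics: the HLLE scheme \cite{HLL,Ein88,EMRS} and the HLLC scheme \cite{TSS,Batten}. Both are commonly run with the wave speeds of Einfeldt, which combine the characteristic speeds of the data with those of the Roe average \cite{Roe}. With this choice, three basic properties are in question:
\begin{align}
 &\text{the discrete entropy inequalities for the HLLE scheme,}\tag{a}\label{a}\\
 &\text{the ordering of the three waves of the HLLC solver,}\tag{b}\label{b}\\
 &\text{the discrete entropy inequalities for the HLLC scheme.}\tag{c}\label{c}
\end{align}

Concerning \eqref{a}, Harten, Lax and van Leer \cite{HLL} proved that their solver is entropy-stable if its two waves enclose the exact Riemann fan. Einfeldt's speeds do not have this property \cite{TMS}; they miss the shock of the Sod problem by a third of its speed. Einfeldt, Munz, Roe and Sj\"ogreen \cite{EMRS} showed that they nevertheless keep density and pressure positive. The HLLE scheme is also often described as entropy-satisfying, see e.g.\ \cite{SM}, but we know of no proof. Entropy stability of HLL-type fluxes is known for the mirror states which arise at a wall \cite{HGK}.

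For general data, the available theorems rely on other wave speeds. One may compute guaranteed bounds on the exact fan, as done by Guermond and Popov \cite{GP} for $1<\gamma\le5/3$; see \cite{TMS,FM} for further bounds and \cite{CS} for their use in entropy-stable discontinuous Galerkin methods. One may instead enlarge the speeds until prescribed entropy inequalities hold \cite{Greedy,WuShu26}. Recent high-order schemes satisfying several entropy inequalities also start from speeds selected for that purpose \cite{XuWu,CaoWuYuan}.

Concerning \eqref{b} and \eqref{c}, the HLLC solver with Einfeldt's speeds was proposed by Batten, Clarke, Lambert and Causon \cite{Batten}, who studied its positivity. Its intermediate densities are positive only if the contact lies between the outer waves. Entropy stability has been obtained for larger speeds, designed so that each outer wave dissipates entropy by itself \cite{Gallice,Bouchut,ARR}. With Einfeldt's speeds, an outer wave can have the wrong entropy jump, so these proofs do not apply either.

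We settle \eqref{a} for $1<\gamma\le5/3$, and \eqref{b} and \eqref{c} for $9/8\le\gamma\le5/3$, with no change to the schemes and no restriction on the size of the data. Our starting point is an idea of Berthon, Michel-Dansac and Thomann \cite[Section~3.4]{BMT}; see also \cite{BD}. They apply the HLL formula to the transport equation of the specific entropy, which produces an intermediate value $\bar s$, and they show by Jensen's inequality that this single value controls a whole family of entropies. In \cite{BMT}, a new solver is designed around $\bar s$. Here the solver is given, and the task is to compare the entropy of its intermediate state with $\bar s$. This comparison, \cref{th:key}, is the core of the paper. It makes no use of the exact Riemann solution. The HLLC scheme is then reached by a convexity argument with respect to the speed of the interface.

The equations and their entropies are recalled in \cref{sec:model}. \Cref{sec:HLLE} treats \eqref{a}, and its outcome is summarized in \cref{th:HLLE}. \Cref{sec:HLLC} treats \eqref{b} and \eqref{c}, leading to \cref{th:HLLC}. Four explicit test cases in \cref{sec:tests} illustrate these results and mark their limits, and \cref{sec:conclusion} lists what remains open.

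\section{The model equations}
\label{sec:model}

\subsection{The Euler equations}

In $\mathbb R^N$, the Euler equations read $\partial_tW+\nabla\cdot\boldsymbol F(W)=0$, with $W=(\rho,\rho\bu,E)$ and $E=\rho e+\frac12\rho|\bu|^2$. For a unit vector $\bn$, we write $u=\bu\cdot\bn$ and $\bu^\perp=\bu-u\bn$. The flux in the direction $\bn$ is
\[
 F(W)=\big(\rho u,\ \rho u\bu+p\bn,\ (E+p)u\big).
\]
The gas is ideal: with $\sigma=\gamma-1$, the pressure is $p=\sigma\rho e$ and the sound speed is $c=\sqrt{\gamma p/\rho}$. Except in \cref{sec:largegamma}, we assume
\begin{equation}\label{eq:gamma}
 1<\gamma\le\tfrac53,\qquad\text{that is,}\qquad 0<\sigma\le\tfrac23 .
\end{equation}
The admissible set $\Omega=\{\rho>0,\ p>0\}$ is convex, since $p$ is a concave function of $W$.

\subsection{Entropy inequalities}

We follow the sign convention of \cite{BMT} and set $s=-\log(p/\rho^\gamma)$. The entropies and their normal fluxes are
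\begin{equation}\label{eq:entropies}
 \cU(W)=\rho\,\eta(s),\qquad \cQ(W)=\rho u\,\eta(s),\qquad \eta:\mathbb R\to\mathbb R\ \text{ convex and nondecreasing.}
\end{equation}
The function $s$ is convex in $(1/\rho,\bu,E/\rho)$, hence so is $\eta(s)$. Therefore its perspective $\cU$ is convex on $\Omega$. The choice $\eta(s)=s$ gives the physical entropy. The choices $\eta(s)=(s-s_0)_+$ give Tadmor's minimum principle \cite{Tad86} for $-s$.

\section{The HLLE scheme}
\label{sec:HLLE}

We first recall the solver and the scheme. In \cref{sec:defs}, all required properties are reduced to one scalar inequality. It is proved for colliding states in \cref{sec:compression}, and for receding states in \cref{sec:expansion}.

\subsection{The approximate Riemann solver}

Let $W_L,W_R\in\Omega$, and let $K$ stand for $L$ or $R$. Define
\[
 \omega_K=\frac{\sqrt{\rho_K}}{\sqrt{\rho_L}+\sqrt{\rho_R}},\qquad
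 \tilde u=\omega_Lu_L+\omega_Ru_R,\qquad
 \hat c^2=\omega_Lc_L^2+\omega_Rc_R^2 .
\]
Einfeldt's wave speeds are
\begin{equation}\label{eq:Einfeldt}
 \lambda_L=\min(u_L-c_L,\ \tilde u-\tilde c),\qquad \lambda_R=\max(u_R+c_R,\ \tilde u+\tilde c),
\end{equation}
where $\tilde c^2=\hat c^2+\frac\sigma2\omega_L\omega_R|\bu_L-\bu_R|^2$ is the squared sound speed of the Roe average. A variant in \cite{Ein88} uses another nonnegative multiple of the squared velocity jump. Our proofs only use $\tilde c\ge\hat c$. More generally, we consider any speeds such that
\begin{equation}\label{eq:speeds}
 \lambda_L\le\min(u_L-c_L,\ \tilde u-\hat c),\qquad \lambda_R\ge\max(u_R+c_R,\ \tilde u+\hat c).
\end{equation}
With $\ell=\lambda_R-\lambda_L>0$, the solver is
\begin{equation}\label{eq:HLL}
 \widetilde W(\xi)=
 \begin{cases}
  W_L&\text{if }\xi<\lambda_L,\\
  W_\HLL&\text{if }\lambda_L<\xi<\lambda_R,\\
  W_R&\text{if }\xi>\lambda_R,
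 \end{cases}
 \qquad
 W_\HLL=\frac{\lambda_RW_R-\lambda_LW_L-F(W_R)+F(W_L)}{\ell}.
\end{equation}

\subsection{Consistency conditions}

For every $\Lambda\ge\max(|\lambda_L|,|\lambda_R|)$, the solver satisfies
\begin{equation}\label{eq:consistency}
 \int_{-\Lambda}^{\Lambda}\widetilde W\,d\xi=\Lambda(W_L+W_R)-F(W_R)+F(W_L).
\end{equation}
To describe $W_\HLL$, we introduce
\[
 w_L=u_L-\lambda_L,\qquad w_R=\lambda_R-u_R,\qquad a_K=\rho_Kw_K,\qquad \alpha_K=\frac{a_K}{a_L+a_R}.
\]
Condition \eqref{eq:speeds} gives $w_K\ge c_K$. The density $\rho^*$ and normal velocity $u^*$ of $W_\HLL$ are
\begin{equation}\label{eq:rhou}
 \rho^*=\frac{a_L+a_R}{\ell},\qquad u^*=\frac{a_Lu_L+a_Ru_R+p_L-p_R}{a_L+a_R}.
\end{equation}
For $v\in\mathbb R$, set $d_L=u_L-v$ and $d_R=v-u_R$. Writing the energy of $W_\HLL$ in the frame of normal velocity $v$ shows that its pressure $p^*$ satisfies
\begin{equation}\label{eq:energy}
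 \ell\Big(\frac{p^*}{\sigma}+\frac{\rho^*}2(u^*-v)^2\Big)
 =\sum_K\Big(\frac{w_Kp_K}{\sigma}+\frac{a_Kd_K^2}{2}+p_Kd_K\Big)+\frac{a_La_R}{2(a_L+a_R)}|\bu_L^\perp-\bu_R^\perp|^2 .
\end{equation}

\subsection{The finite volume scheme}

Consider a polyhedral mesh of $\mathbb R^N$ or of a torus, with cells $C_i$. Two neighbors $C_i$ and $C_j$ share a face $\Gamma_{ij}$, whose unit normal $\bn_{ij}$ points out of $C_i$. On each face, a solver satisfying \eqref{eq:consistency} defines the numerical flux
\begin{equation}\label{eq:flux}
 \cF=F(W_L)-\int_{-\Lambda}^0(\widetilde W-W_L)\,d\xi=F(W_R)+\int_0^{\Lambda}(\widetilde W-W_R)\,d\xi .
\end{equation}
We write $\cF_{ij}$ for its value with data $(W_i^n,W_j^n,\bn_{ij})$. The speeds and $\Lambda=\Lambda_{ij}$ are chosen once per face, so that $\cF_{ji}=-\cF_{ij}$. The scheme and its CFL condition are
\begin{equation}\label{eq:scheme}
 W_i^{n+1}=W_i^n-\frac{\dt}{|C_i|}\sum_j|\Gamma_{ij}|\,\cF_{ij},
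\end{equation}
\begin{equation}\label{eq:CFL}
 \frac{\dt}{|C_i|}\sum_j|\Gamma_{ij}|\,\Lambda_{ij}\le1\qquad\text{for all }i.
\end{equation}
On a uniform one-dimensional grid, \eqref{eq:CFL} holds under the familiar condition $\dt\max\Lambda\le\Delta x/2$.

\subsection{Definitions and conditions to be satisfied by the solver}
\label{sec:defs}

\begin{definition}\label{def:properties}
Let $W_i^n\in\Omega$ for all $i$. We consider the following four properties.
\begin{enumerate}
\item \emph{Positivity:} $W_i^{n+1}\in\Omega$ for all $i$.
\item \emph{Entropy stability:} for each pair \eqref{eq:entropies}, there is a two-point flux $\cG$, consistent with $\cQ$ and such that $\cG_{ji}=-\cG_{ij}$, for which
\[
 \cU(W_i^{n+1})\le\cU(W_i^n)-\frac{\dt}{|C_i|}\sum_j|\Gamma_{ij}|\,\cG_{ij}.
\]
\item \emph{Minimum entropy principle:} $-s_i^{n+1}$ is at least the minimum of $-s^n$ over $C_i$ and its neighbors.
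\item \emph{Tadmor's condition} \cite{Tad03}: for each differentiable pair \eqref{eq:entropies}, with $V=\nabla\cU$ and $\Psi=V\cdot F-\cQ$,
\[
 (V_R-V_L)\cdot\cF\le\Psi_R-\Psi_L .
\]
\end{enumerate}
\end{definition}

The last property is the one required of interface fluxes in entropy-stable discontinuous Galerkin methods \cite{CS}. All four follow from an inequality at the interface. For $|\xi|<\Lambda$, let $W^-(\xi)$ and $W^+(\xi)$ be the averages of $\widetilde W$ over $(-\Lambda,\xi)$ and $(\xi,\Lambda)$. Define
\begin{align}
 J(\xi)&=(\Lambda+\xi)\,\cU(W^-(\xi))+(\Lambda-\xi)\,\cU(W^+(\xi)),\label{eq:J}\\
 J_0&=\Lambda(\cU_L+\cU_R)-\cQ_R+\cQ_L=\rho_L(\Lambda+u_L)\eta(s_L)+\rho_R(\Lambda-u_R)\eta(s_R).\label{eq:J0}
\end{align}
The next lemma is classical \cite{HLL,PS,Bouchut}; we include its short proof.

\begin{lemma}\label{lem:interface}
Assume that, on each face, $\widetilde W$ takes values in $\Omega$, satisfies \eqref{eq:consistency}, and that $J(0)\le J_0$ for all pairs \eqref{eq:entropies}. Then the four properties of \cref{def:properties} hold under \eqref{eq:CFL}.
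\end{lemma}

\begin{proof}
Write $W^\pm=W^\pm(0)$. By \eqref{eq:flux},
\[
 W^-=W_L-\frac{\cF-F(W_L)}{\Lambda},\qquad W^+=W_R+\frac{\cF-F(W_R)}{\Lambda}.
\]
Set $\theta_{ij}=\dt|\Gamma_{ij}|\Lambda_{ij}/|C_i|$. Since $\sum_j|\Gamma_{ij}|\bn_{ij}=0$, the scheme is the convex combination
\begin{equation}\label{eq:convex}
 W_i^{n+1}=\Big(1-\sum_j\theta_{ij}\Big)W_i^n+\sum_j\theta_{ij}W_{ij}^-,
\end{equation}
which gives positivity. The flux
\[
 \cG=\tfrac12(\cQ_L+\cQ_R)+\tfrac\Lambda2\big(\cU(W^+)-\cU_R-\cU(W^-)+\cU_L\big)
\]
is consistent and antisymmetric, and $J(0)\le J_0$ reads $\Lambda(\cU(W^-)-\cU_L)\le\cQ_L-\cG$. Jensen's inequality in \eqref{eq:convex} then gives entropy stability.

With $s_0=\max(s_L,s_R)$ and $\eta=(s-s_0)_+$, we have $J_0=0$, hence $s(W^\pm)\le s_0$. The sublevel sets of $s$ are convex, so \eqref{eq:convex} gives the minimum principle. Finally, bounding $\cU(W^-)$ and $\cU(W^+)$ from below by the tangents at $W_L$ and $W_R$ turns $J(0)\le J_0$ into Tadmor's condition.
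\end{proof}

We now bring in the intermediate entropy of \cite{BMT}. Applying formula \eqref{eq:HLL} to $\partial_t(\rho s)+\partial_x(\rho us)=0$ and dividing by $\rho^*$ gives
\[
 \bar s=\alpha_Ls_L+\alpha_Rs_R .
\]
This is a convex combination as soon as $w_L,w_R>0$, whether or not the speeds enclose a Riemann fan. The inequality we aim at is
\begin{equation}\label{eq:key}
 p^*\ge(\rho^*)^\gamma e^{-\bar s},\qquad\text{that is,}\qquad W_\HLL\in\Omega\quad\text{and}\quad s(W_\HLL)\le\bar s .
\end{equation}

\begin{lemma}\label{lem:Jensen}
Assume that $\ell,w_L,w_R>0$ and that \eqref{eq:key} holds. Then $J(\xi)\le J_0$ for all pairs \eqref{eq:entropies} and all $|\xi|<\Lambda$. Moreover, \eqref{eq:key} also holds for all speeds $\lambda_L'\le\lambda_L$ and $\lambda_R'\ge\lambda_R$.
\end{lemma}

\begin{proof}
Monotonicity and convexity of $\eta$ give
\[
 \ell\,\cU(W_\HLL)\le(a_L+a_R)\eta(\bar s)\le a_L\eta(s_L)+a_R\eta(s_R).
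\]
Adding the contributions of $W_L$ and $W_R$, we get $J(\xi)\le\int_{-\Lambda}^\Lambda\cU(\widetilde W)\le J_0$. For the wider speeds, whose quantities we mark with a prime,
\[
 \ell'W'_\HLL=\ell W_\HLL+(\lambda_L-\lambda_L')W_L+(\lambda_R'-\lambda_R)W_R .
\]
Hence $W'_\HLL\in\Omega$, and the convexity of $\rho s$ yields $\ell'(\rho s)(W_\HLL')\le a_L's_L+a_R's_R$.
\end{proof}

Tangential velocities do not affect $\rho^*$, $\bar s$ or \eqref{eq:speeds}, and by \eqref{eq:energy} they can only increase $p^*$. \emph{In the next two subsections we therefore assume $\bu_L^\perp=\bu_R^\perp=0$.}

\subsection{The case of colliding states}
\label{sec:compression}

Assume $u_L\ge u_R$. We prove \eqref{eq:key} for the speeds $\tilde u\mp\hat c$, which is enough by \cref{lem:Jensen}.

Inequality \eqref{eq:key} is invariant under Galilean changes of frame, under reflection, and under changes of the units of density and velocity. We may thus assume $\tilde u=0$, $\hat c=1$, $\sqrt{\rho_L}+\sqrt{\rho_R}=2$ and $\rho_L\ge\rho_R$. Writing $+$ for $L$ and $-$ for $R$, the data are then
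\begin{equation}\label{eq:normal}
 \rho_\pm=(1\pm\tau)^2,\qquad u_\pm=\pm\frac{\kappa}{1\pm\tau},\qquad \gamma p_\pm=(1\pm\tau)(1\pm r),
\end{equation}
with $0\le\tau<1$, $|r|<1$ and $\kappa\ge0$. We set
\[
 k=1+\kappa,\qquad \varrho=k+\tau^2,\qquad y=\frac{(k+1)\tau}{\varrho},\qquad Z=\tau+r+\gamma\kappa\tau .
\]
With the speeds $\mp1$, formulas \eqref{eq:rhou} and \eqref{eq:energy} give
\[
 w_\pm=1+\frac{\kappa}{1\pm\tau},\qquad \rho^*=\varrho,\qquad 2\alpha_\pm=1\pm y=\frac{(1\pm\tau)(k\pm\tau)}{\varrho},\qquad \rho^*u^*=\frac Z\gamma,
\]
and
\begin{equation}\label{eq:pstar}
 \gamma p^*=1+\tau r+\gamma\kappa+\frac{\gamma\sigma}{2}\kappa^2\Big(1+\frac{\kappa}{1-\tau^2}\Big)-\frac{\sigma Z^2}{2\gamma\varrho}.
\end{equation}
We shall also use
\[
 h=r-\tau,\qquad S=k+\tau r=\varrho+\tau h,\qquad \varepsilon=\frac{\sigma y^2}{2},\qquad
 \Pi(r)=\Big(\frac{1+r}{1+\tau}\Big)^{\alpha_+}\Big(\frac{1-r}{1-\tau}\Big)^{\alpha_-},
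\]
together with the function
\[
 H(y)=\sum_\pm\frac{1\pm y}{2}\log(1\pm y)=\sum_{n\ge1}\frac{y^{2n}}{2n(2n-1)}\ge0 .
\]
From $k\le\varrho\le k+1$ and \eqref{eq:gamma}, we note that
\begin{equation}\label{eq:elementary}
 \frac y2\le\frac{ky}{k+1}\le\tau,\qquad \varepsilon\le\frac{y^2}{3}\le\frac13 .
\end{equation}

\begin{lemma}\label{lem:Theta}
The quantity $\Theta=S-\varrho(1-\varepsilon)\Pi(r)$ satisfies
\begin{align}
 \Theta&\ge\varepsilon S &&\text{for all }r,\label{eq:Th1}\\
 \Theta&\ge\varepsilon S+\tfrac13(\tau+r)^2 &&\text{if }r\le-\tau,\label{eq:Th2}\\
 \Theta&\ge\varepsilon\varrho+\frac{k^2h^2}{2\varrho} &&\text{if }r\ge\tau.\label{eq:Th3}
\end{align}
\end{lemma}

\begin{proof}
The weighted arithmetic--geometric mean inequality gives $\Pi\le S/\varrho$, hence \eqref{eq:Th1}.

Let $r\le-\tau$ and $z=(\tau+kr)/S$. Then $1\pm z=(k\pm\tau)(1\pm r)/S$ and $z\le0$, so
\[
 \Pi=\frac S\varrho\,e^{-H(y)}\sqrt{1-z^2}\,\Big(\frac{1+z}{1-z}\Big)^{y/2}\le\frac S\varrho\Big(1-\frac{z^2}{2}\Big).
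\]
Moreover $|\tau+kr|\ge k|\tau+r|$ and $S\le k$, so $Sz^2\ge(\tau+r)^2$. Since $1-\varepsilon\ge2/3$, this proves \eqref{eq:Th2}.

Let $r\ge\tau$. Differentiation gives
\[
 \Pi'=\frac{y-r}{1-r^2}\,\Pi,\qquad \Pi''=-\frac{1-y^2}{(1-r^2)^2}\,\Pi,\qquad \Pi(\tau)=1,\qquad \Pi'(\tau)=\frac\tau\varrho .
\]
Using \eqref{eq:elementary}, we obtain
\[
 |\Pi''(\tau)|=\frac{k^2-\tau^2}{\varrho^2(1-\tau^2)}\ge\frac{k^2+\tau^2(k^2-1)}{\varrho^2}\ge\frac{k^2}{\varrho^2}\Big(1+\frac{\kappa y^2}{k+1}\Big),
 \qquad
 \big(\log|\Pi''|\big)'=\frac{y+3r}{1-r^2}\ge\frac52y .
\]
Therefore $|\Pi''(r)|\ge\frac{k^2}{\varrho^2}\big(1+\frac{\kappa y^2}{k+1}+\frac52yh\big)$. Integrating twice,
\[
 \varrho\,\Pi\le S-\frac{k^2h^2}{2\varrho}(1+A),\qquad A=\frac{\kappa y^2}{k+1}+\frac56yh .
\]
It follows that
\[
 \Theta\ge\varepsilon\varrho+\frac{k^2h^2}{2\varrho}+\frac{k^2h}{2\varrho}\Big[\frac{2\varepsilon\tau\varrho}{k^2}+h\big((1-\varepsilon)A-\varepsilon\big)\Big].
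\]
If $y=0$, the bracket vanishes. Otherwise, \eqref{eq:elementary} gives $(1-\varepsilon)y^2\ge2\varepsilon$ and $\tau\varrho/k^2\ge y/(k+1)$. The bracket is then at least
\[
 \varepsilon\Big(\frac{2y}{k+1}-\frac{3-k}{k+1}\,h+\frac{5h^2}{3y}\Big)\ge\frac{2\varepsilon}{k+1}\Big(y-h+\frac{h^2}{y}\Big)\ge0,
\]
which proves \eqref{eq:Th3}.
\end{proof}

\begin{lemma}\label{lem:collide}
If $u_L\ge u_R$, then \eqref{eq:key} holds for the speeds $\lambda_L=\tilde u-\hat c$ and $\lambda_R=\tilde u+\hat c$.
\end{lemma}

\begin{proof}
We first bound the right-hand side of \eqref{eq:key}. Since $\varrho/\rho_\pm=w_\pm/(1\pm y)$,
\[
 \gamma(\rho^*)^\gamma e^{-\bar s}=\varrho\,\Pi(r)\,e^{-\sigma H(y)}\,\big(w_+^{\alpha_+}w_-^{\alpha_-}\big)^\sigma .
\]
For $n\ge1$ we have $2n-1\le3^{n-1}\le(2/\sigma)^{n-1}$. Comparing power series term by term gives $\sigma H(y)\ge-\log(1-\varepsilon)$, that is, $e^{-\sigma H(y)}\le1-\varepsilon$.

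Next, the function $f(b)=b(b+\kappa)\log(1+\kappa/b)$ is concave for $b>0$, because $f''=2\log x-x+1/x\le0$ with $x=1+\kappa/b\ge1$. Hence
\[
 \sum_\pm\alpha_\pm\log w_\pm=\frac{f(1+\tau)+f(1-\tau)}{2\varrho}\le\frac k\varrho\log k .
\]
As $k/\varrho\le1$, Bernoulli's inequality yields
\[
 \big(w_+^{\alpha_+}w_-^{\alpha_-}\big)^\sigma\le(k^\sigma)^{k/\varrho}\le1+\beta,\qquad \beta=\frac{k^\gamma-k}{\varrho}.
\]

For the left-hand side of \eqref{eq:key}, we use $k^\gamma\le1+\gamma\kappa+\gamma\sigma\kappa^2/2$, valid as $\gamma\le2$. Then \eqref{eq:pstar} gives $\gamma p^*\ge S+\varrho\beta-\sigma Z^2/(2\gamma\varrho)$. Altogether, it suffices to prove
\[
 \Delta:=(1+\beta)\Theta-\beta\tau h-\frac{\sigma Z^2}{2\gamma\varrho}\ge0 .
\]
From $k^\gamma\ge1+\gamma\kappa$ and $k^\sigma\le1+\sigma\kappa$, we may write
\begin{equation}\label{eq:mu}
 \varrho\beta=\sigma\kappa\mu\quad\text{with}\quad1\le\mu\le k,\qquad\text{so that}\qquad (k+1)\beta\ge\sigma\kappa\mu .
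\end{equation}
We distinguish three ranges of $r$.

\emph{Case $r\ge\tau$.} Since $Z=(k+1)\tau+(h+\sigma\kappa\tau)$, the Cauchy--Schwarz inequality gives
\[
 \frac\sigma\gamma Z^2\le\sigma(k+1)^2\tau^2+(h+\sigma\kappa\tau)^2 .
\]
We also have $2\varepsilon\varrho^2=\sigma(k+1)^2\tau^2$. By \eqref{eq:Th3} and \eqref{eq:mu},
\begin{align*}
 2\varrho\Delta&\ge\beta\sigma(k+1)^2\tau^2+k^2h^2-2\sigma\kappa\mu\tau h-(h+\sigma\kappa\tau)^2\\
 &\ge\kappa\Big[(k+1)h^2-2(\mu+1)\sigma\tau h+\big(\mu+1+k(\mu-1)\big)\sigma^2\tau^2\Big]\\
 &\ge\kappa(\mu+1)(h-\sigma\tau)^2\ge0 .
\end{align*}

\emph{Case $r\le-\tau$.} Here $h\le0$, $S\ge\kappa$ and $Z^2\le(\gamma\kappa\tau)^2+(\tau+r)^2$. By \eqref{eq:mu}, $(1+\beta)(k+1)\ge\gamma\kappa$. Therefore
\[
 (1+\beta)\varepsilon S\ge\frac{\sigma\kappa\tau^2}{2\varrho}(1+\beta)(k+1)\ge\frac{\sigma(\gamma\kappa\tau)^2}{2\gamma\varrho}.
\]
Since $\sigma/(2\gamma\varrho)\le1/3$, the bound \eqref{eq:Th2} gives $\Delta\ge0$.

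\emph{Case $|r|\le\tau$.} By \eqref{eq:Th1},
\[
 \Delta\ge(1+\beta)\varepsilon S-\beta\tau h-\frac{\sigma Z^2}{2\gamma\varrho},
\]
and the right-hand side is concave in $r$. At $r=\tau$ and $r=-\tau$, the bound \eqref{eq:Th1} coincides with \eqref{eq:Th3} and \eqref{eq:Th2}, respectively. The two previous cases thus show that the right-hand side is nonnegative at both endpoints, hence on the whole interval.
\end{proof}

\subsection{The case of receding states}
\label{sec:expansion}

When $u_L\le u_R$, we prove a stronger inequality. Set $q=1/\gamma$ and define $P_0>0$ by
\[
 \ell P_0^q=w_Lp_L^q+w_Rp_R^q .
\]
Then $P_0^q/\rho^*=\sum_K\alpha_Ke^{-qs_K}\ge e^{-q\bar s}$. Hence $p^*\ge P_0$ implies \eqref{eq:key}.

To separate the two sides of the interface, we introduce free parameters $P>0$ and $v\in\mathbb R$, as in relative entropy arguments and in the quasilinearization of \cite{GQL}. Let
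\[
 \Phi(P,p)=\frac p\sigma+P-\frac\gamma\sigma P^{1-q}p^q,\qquad
 g_K=w_K\Phi(P,p_K)+\tfrac12\rho_Kw_Kd_K^2+(p_K-P)d_K .
\]
Young's inequality gives $\Phi\ge0$, with equality when $P=p$. Since $\ell=\sum_K(w_K-d_K)$, identity \eqref{eq:energy} becomes
\begin{equation}\label{eq:dual}
 g_L+g_R=\ell\Big(\frac{p^*-P_0}{\sigma}+\frac{\rho^*}{2}(u^*-v)^2+\Phi(P,P_0)\Big).
\end{equation}
Thus $p^*\ge P_0$ holds if and only if $g_L+g_R\ge0$ at $(P,v)=(P_0,u^*)$. In that case $g_L+g_R\ge0$ for all $(P,v)$.

We begin with a one-sided estimate. The rational lower bound in its proof is known from Pinsker-type inequalities \cite{Gilardoni}.

\begin{lemma}\label{lem:oneside}
Let $\theta=(1+q)/3$. If $w_K\ge c_K$, then $g_K\ge\dfrac{\gamma\theta}{2}\,\dfrac{d_K^2}{w_K}\,(p_K-P)$.
\end{lemma}

\begin{proof}
We drop the index and set $m=\theta P+(1-\theta)p$. We claim that $\Phi\ge(P-p)^2/(2\gamma m)$. By homogeneity, take $P=1$. The function $\chi(p)=\gamma m\Phi(1,p)-(p-1)^2/2$ vanishes at $p=1$ together with its first two derivatives, and
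\[
 \chi'''(p)=(2-q)\,\theta\,p^{q-3}(p-1).
\]
So $\chi''\ge0$ and $\chi\ge0$, which proves the claim. Completing the square in $P-p$ then gives $g\ge d^2(\rho w^2-\gamma m)/(2w)$. We conclude with $\rho w^2\ge\gamma p$ and $p-m=\theta(p-P)$.
\end{proof}

Next, we treat equal velocities.

\begin{lemma}\label{lem:rest}
If $u_L=u_R$ and $w_L,w_R\ge\hat c$, then $g_L+g_R\ge0$ for all $P>0$ and $v\in\mathbb R$.
\end{lemma}

\begin{proof}
Each $g_K$ is nondecreasing in $w_K$, so we may take $w_L=w_R=\hat c$. We must prove $p^*\ge P_0$. We use the normalization \eqref{eq:normal} with $\kappa=0$, and set
\[
 z=\frac{\tau+r}{1+\tau r},\qquad X=z^2,\qquad \nu=\frac{1+\tau^2}{1+\tau r},\qquad M=\frac{(1+z)^q+(1-z)^q}{2}.
\]
Then $\gamma P_0=(1+\tau r)M^\gamma$, while \eqref{eq:pstar} reads $\gamma p^*=(1+\tau r)\big(1-(1-q)X/(2\nu)\big)$. With
\[
 B=\frac X2+\frac{X^2}{12}+\frac{X^3}{30},
\]
it is therefore enough to show that
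\begin{equation}\label{eq:twoclaims}
 M^\gamma\le1-(1-q)B\qquad\text{and}\qquad 2\nu B\ge X .
\end{equation}

All terms of the binomial series of $1-M$ are nonnegative. We keep the first three and use $(2-q)(3-q)\ge2+3(1-q)$. This gives
\[
 1-M\ge f:=q(1-q)B_1,\qquad B_1=B+\frac{(1-q)X^2}{8}.
\]
Since $1-q\le2/5$, we have $B_1\le2X/3$, and so $q(1-q)B_1^2\le X^2/9$. Consequently,
\[
 M^\gamma\le(1-f)(1-\sigma f)=1-(1-q)B_1+q(1-q)^3B_1^2\le1-(1-q)B .
\]

For the second claim, we first show that $\nu\ge1-X/8-X^2/20$. If $r\le\tau$, then $\nu\ge1$. Otherwise $b=\tau/z$ lies in $[0,1)$, and $\nu=(1+\tau^2)(1-\tau z)/(1-\tau^2)$. Hence
\[
 1-\nu=X\Big(b(1-2b)+\frac{2Xb^3(1-b)}{1-Xb^2}\Big)\le X\Big((1-X)\,b(1-2b)+X\,\frac{b(1-b)}{1+b}\Big),
\]
where we used $1-Xb^2\ge1-b^2$. The bound follows from $b(1-2b)\le1/8$ and $b(1-b)/(1+b)\le3-2\sqrt2<7/40$. Finally, for $0\le X\le1$,
\[
 \Big(1-\frac X8-\frac{X^2}{20}\Big)\Big(1+\frac X6+\frac{X^2}{15}\Big)=1+\frac X{24}-\frac{X^2}{240}-\frac{X^3}{60}-\frac{X^4}{300}\ge1 .
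\]
This proves \eqref{eq:twoclaims}.
\end{proof}

The general case reduces to the last two lemmas, by rescaling one of the states.

\begin{lemma}\label{lem:recede}
If $u_L\le u_R$ and the speeds satisfy \eqref{eq:speeds}, then $p^*\ge P_0$.
\end{lemma}

\begin{proof}
Set $\delta=u_R-u_L\ge0$ and take $(P,v)=(P_0,u^*)$. By reflection, we may assume $p_L\le p_R$. Since $\ell=w_L+w_R+\delta\ge w_L+w_R$, the concavity of $p\mapsto p^q$ gives
\begin{equation}\label{eq:Pmean}
 w_L(p_L-P)+w_R(p_R-P)\ge0 .
\end{equation}
In particular $P\le p_R$, and $g_R\ge0$ by \cref{lem:oneside}. If $P\le p_L$, the same lemma gives $g_L\ge0$. If $P>p_L$ and $d_L\le0$, all three terms of $g_L$ are nonnegative. So we may assume $d_L>0$, in which case $d_R=-(d_L+\delta)<0$.

If $d_L/w_L\le|d_R|/w_R$, then \cref{lem:oneside} and \eqref{eq:Pmean} give
\[
 g_L+g_R\ge\frac{\gamma\theta}{2}\Big(\frac{d_L}{w_L}\Big)^2\sum_Kw_K(p_K-P)\ge0 .
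\]

Otherwise, the factor $\zeta=|d_R|/d_L\ge1$ satisfies $\zeta w_L<w_R$. Consider the new left state with density $\rho_L/\zeta^2$, velocity $u_R$ and pressure $p_L$, and give it the relative speed $w_L'=\zeta w_L$. Keeping the same $(P,v)$, we have $d_L'=\zeta d_L$, and therefore $g_L'=\zeta g_L$. The new pair of states has equal velocities, and its averaged sound speed is given by
\[
 \hat c'^{\,2}=\frac{\omega_L\zeta c_L^2+\omega_Rc_R^2}{\omega_L/\zeta+\omega_R}.
\]
If $w_L'\ge\hat c'$, then \cref{lem:rest} yields $\zeta g_L+g_R\ge0$. Since $g_R\ge0$, this implies $g_L+g_R\ge0$. It remains to check $w_L'\ge\hat c'$, which reads
\begin{equation}\label{eq:scaled}
 \zeta\,\omega_L(w_L^2-c_L^2)+\omega_R(\zeta^2w_L^2-c_R^2)\ge0 .
\end{equation}

Choose the unit of velocity so that $c_R=1$. By \eqref{eq:rhou}, $p_R+a_Rd_R=p_L+a_Ld_L>0$. Hence $\delta<|d_R|<p_R/a_R\le1$, and
\[
 \zeta=\frac{|d_R|}{|d_R|-\delta}\ge\frac1{1-\delta}.
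\]
Next, \eqref{eq:speeds} gives $w_L+\omega_R\delta\ge\hat c$, so that $\omega_Lw_L^2+\omega_R(w_L+\delta)^2\ge\hat c^2$ by convexity. Together with $w_L\ge c_L$, this shows
\[
 \omega_L(w_L^2-c_L^2)\ge\omega_R\big(1-(w_L+\delta)^2\big)_+ .
\]
The left-hand side of \eqref{eq:scaled} is thus at least
\[
 \omega_R\Big(\frac{1-(w_L+\delta)^2}{1-\delta}+\frac{w_L^2}{(1-\delta)^2}-1\Big)=\omega_R\,\frac{\delta\,(1-\delta-w_L)^2}{(1-\delta)^2}\ge0 .\qedhere
\]
\end{proof}

\subsection{Summary and main properties}

\begin{theorem}\label{th:key}
Let $1<\gamma\le5/3$ and $W_L,W_R\in\Omega$. If the speeds satisfy \eqref{eq:speeds}, then $W_\HLL\in\Omega$ and $s(W_\HLL)\le\alpha_Ls_L+\alpha_Rs_R$.
\end{theorem}

\begin{proof}
As noted after \cref{lem:Jensen}, tangential velocities may be ignored. For $u_L\ge u_R$, combine \cref{lem:collide,lem:Jensen}. For $u_L\le u_R$, apply \cref{lem:recede}.
\end{proof}

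\begin{theorem}\label{th:HLLE}
Let $1<\gamma\le5/3$. Consider the scheme \eqref{eq:scheme} with the solver \eqref{eq:HLL} and with Einfeldt's speeds \eqref{eq:Einfeldt}, or with any speeds satisfying \eqref{eq:speeds}. Assume \eqref{eq:CFL} with $\Lambda=\max(|\lambda_L|,|\lambda_R|)$. Then, for arbitrary admissible data, and in the sense of \cref{def:properties}:
\begin{enumerate}
\item the density and the pressure remain positive;
\item the fully discrete entropy inequality holds for every convex nondecreasing $\eta$;
\item the minimum entropy principle holds;
\item the numerical flux satisfies Tadmor's condition.
\end{enumerate}
\end{theorem}

\begin{proof}
By \cref{th:key,lem:Jensen}, the solver takes values in $\Omega$ and $J(0)\le J_0$. \Cref{lem:interface} applies.
\end{proof}

\section{Extension to the HLLC scheme}
\label{sec:HLLC}

\subsection{The solver and the ordering of its waves}

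Throughout this section $v=u^*$, so that $d_L=u_L-u^*$ and $d_R=u^*-u_R$. The HLLC solver \cite{TSS,Batten} replaces $W_\HLL$ by a state $W_L^*$ on $(\lambda_L,u^*)$ and a state $W_R^*$ on $(u^*,\lambda_R)$. The state $W_K^*$ has velocity $u^*\bn+\bu_K^\perp$, and
\begin{equation}\label{eq:HLLC}
 \rho_K^*=\frac{a_K}{w_K-d_K},\qquad e_K^*=e_K+\frac{p_Kd_K}{a_K}+\frac{d_K^2}{2}.
\end{equation}
This makes sense when
\begin{equation}\label{eq:order}
 \lambda_L<u^*<\lambda_R,\qquad\text{that is,}\qquad d_K<w_K .
\end{equation}
In that case both states are admissible, since $w_K\ge c_K$ gives $e_K^*\ge e_K(1-\sigma/(2\gamma))$. By \eqref{eq:rhou} and \eqref{eq:energy}, their average over $(\lambda_L,\lambda_R)$ is $W_\HLL$. So \eqref{eq:consistency} holds, and \eqref{eq:flux} is the usual HLLC flux.

\begin{lemma}\label{lem:order}
If $\gamma\ge9/8$, then Einfeldt's speeds \eqref{eq:Einfeldt} satisfy \eqref{eq:order} for all $W_L,W_R\in\Omega$.
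\end{lemma}

\begin{proof}
By reflection, it suffices to prove $u^*>\lambda_L$. From \eqref{eq:rhou},
\begin{equation}\label{eq:gap}
 (a_L+a_R)(u^*-\lambda_L)=\rho_Lw_L^2+a_R(u_R-\lambda_L)+p_L-p_R .
\end{equation}
Normalize $\tilde u=0$ and $\tilde c=1$. Write $c=c_R=1+\epsilon$, $x=-u_R$ and $\beta=\omega_L/\omega_R$. Then $\rho_L=\beta^2\rho_R$ and $u_L=x/\beta$. Moreover, $\omega_Rc^2\le1$ gives $\beta\ge c^2-1\ge2\epsilon$. We have
\[
 w_L\ge(1+x/\beta)_+,\qquad u_R-\lambda_L\ge1-x,\qquad w_R=\max(c,1+x).
\]
Hence \eqref{eq:gap} is larger than $\rho_R(f-c^2/\gamma)$, where
\[
 f=(\beta+x)_+^2+\max(c,1+x)\,(1-x).
\]
We show that $f\ge\frac89c^2$, using $1+8\epsilon^2-\frac89c^2=\frac19(1-8\epsilon)^2\ge0$.
\begin{itemize}
\item If $x\le-\epsilon$, then $1-x\ge c$ and $f\ge c^2$.
\item If $x\ge|\epsilon|$, then $f=1+\beta^2+2\beta x$. This is at least $c^2$ when $\epsilon\le0$, and at least $1+8\epsilon^2$ when $\epsilon>0$.
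\item If $|x|<\epsilon\le1/5$, then $f\ge(2\epsilon+x)^2+c(1-x)$. This bound is nonincreasing for $x\le\epsilon$, and equals $1+8\epsilon^2$ at $x=\epsilon$.
\item If $|x|<\epsilon$ and $\epsilon>1/5$, we use $(\beta+x)^2\ge c(\beta+x)-c^2/4$. It gives $f\ge c(1+\beta)-c^2/4\ge c^2(c-\frac14)\ge\frac{19}{20}c^2$.\qedhere
\end{itemize}
\end{proof}

\subsection{Entropy stability}

From now on, we take
\begin{equation}\label{eq:LambdaC}
 \Lambda=\max(|\lambda_L|,|\lambda_R|)+\max(c_L,c_R),
\end{equation}
and $W^\pm$ and $J$ refer to the HLLC solver. The value $J(\xi)$ describes an interface moving at speed $\xi$. For $\xi=u^*$, the update is Lagrangian, and it is a familiar fact that such updates dissipate entropy for small time steps \cite{Despres}. The next lemma quantifies this.

\begin{lemma}\label{lem:Lagrange}
Under \eqref{eq:speeds}, \eqref{eq:order} and \eqref{eq:LambdaC}, we have $s(W^-(u^*))\le s_L$ and $s(W^+(u^*))\le s_R$.
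\end{lemma}

\begin{proof}
The two statements are symmetric. We prove the first and drop the index $L$. The state $W^-(u^*)$ mixes $W_L$, over a length $b=\Lambda+\lambda_L\ge c$, with $W_L^*$, over a length $w-d>0$. The respective masses are $\rho b$ and $\rho w$. Let $z=d/(w+b)$, so that $1-z>b/(w+b)$. By \eqref{eq:HLLC}, the density $\rho'$ and the specific internal energy $e'$ of the mixture are
\[
 \frac{\rho'}{\rho}=\frac1{1-z},\qquad \frac{e'}{e}=1+\sigma z+\frac{\gamma\sigma}{2}\,\frac{w(w+2b)}{c^2}\,z^2 .
\]
We must show that $e'/e\ge(1-z)^{-\sigma}$.

For $z\le0$, Taylor's formula gives $(1-z)^{-\sigma}\le1+\sigma z+\gamma\sigma z^2/2$, and we conclude with $w\ge c$. For $0<z<1$, the coefficients of the binomial series are nonincreasing because $\sigma\le1$. Hence
\[
 (1-z)^{-\sigma}\le1+\sigma z+\frac{\gamma\sigma}{2}\,\frac{z^2}{1-z}.
\]
Since $wb\ge c^2$, we have $w(w+2b)/c^2\ge(w+b)/b>1/(1-z)$, which completes the proof.
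\end{proof}

\begin{theorem}\label{th:HLLC}
Consider the scheme \eqref{eq:scheme} with the HLLC solver, under the CFL condition \eqref{eq:CFL} with $\Lambda$ given by \eqref{eq:LambdaC}. For arbitrary admissible data, the four conclusions of \cref{th:HLLE} hold in each of the following cases:
\begin{enumerate}
\item $9/8\le\gamma\le5/3$, with Einfeldt's speeds \eqref{eq:Einfeldt};
\item $1<\gamma\le5/3$, with any speeds satisfying \eqref{eq:speeds} and \eqref{eq:order}.
\end{enumerate}
\end{theorem}

\begin{proof}
By \cref{lem:order}, the first case is contained in the second. By \cref{lem:interface}, it suffices to show that $J(\xi)\le J_0$ for all $|\xi|<\Lambda$.

Let $\xi\le\lambda_L$ or $\xi\ge\lambda_R$. The HLLC and HLL solvers agree outside $(\lambda_L,\lambda_R)$ and have the same integral over it, so they have the same averages $W^\pm(\xi)$. Thus $J(\xi)\le J_0$ by \cref{th:key,lem:Jensen}.

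Let $\xi=u^*$. The masses on the two sides of $u^*$ are $\rho_L(\Lambda+u_L)$ and $\rho_R(\Lambda-u_R)$. Thus $J(u^*)\le J_0$ by \cref{lem:Lagrange} and \eqref{eq:J0}.

Finally, on each of the intervals $[\lambda_L,u^*]$ and $[u^*,\lambda_R]$, the integrals $\int_{-\Lambda}^\xi\widetilde W$ and $\int_\xi^\Lambda\widetilde W$ are affine in $\xi$. The map $(l,U)\mapsto l\,\cU(U/l)$ is convex, so $J$ is convex on each interval. It is at most $J_0$ at their endpoints, hence everywhere.
\end{proof}

\begin{remark}
The widespread choice $\lambda_L=\min(u_L,u_R)-\max(c_L,c_R)$, $\lambda_R=\max(u_L,u_R)+\max(c_L,c_R)$ satisfies \eqref{eq:speeds}. It also satisfies \eqref{eq:order}, by \eqref{eq:gap} and $u_R-\lambda_L\ge c_R$, and by symmetry. Both theorems therefore cover it for all $1<\gamma\le5/3$.
\end{remark}

\section{Test cases}
\label{sec:tests}

The following one-dimensional examples are direct computations with the speeds \eqref{eq:Einfeldt}.

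\subsection{Sod problem}

Take $\gamma=1.4$ and the states at rest $(\rho_L,p_L)=(1,1)$ and $(\rho_R,p_R)=(0.125,0.1)$. Then $\lambda_R\approx1.152$, whereas the exact shock travels at about $1.752$ \cite{Toro}. The theorem of \cite{HLL} does not apply. In agreement with \cref{th:key}, we find $s(W_\HLL)\approx-0.105$ and $\bar s\approx-0.066$.

\subsection{A weak compression next to a contact}

The family \eqref{eq:entropies} cannot be enlarged to all the convex entropies of Harten \cite{Harten}. Fix $\rho_R>\rho_L$, take $p_R>p_L$ close to $p_L$, and set
\[
 u_L=c_L,\qquad u_R=u_L-D,\qquad D=\frac{p_R-p_L}{\rho_Lc_L}.
\]
If $p_R-p_L$ is small enough, then $\tilde u-\tilde c>0$. So $\lambda_L=0$, and both schemes use the flux $F(W_L)$. After one step from these Riemann data, the only modified cell holds $W_R+\frac{\dt}{\Delta x}(F(W_L)-F(W_R))$. Summing any consistent conservative entropy inequality over the cells, and using convexity, we would get
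\begin{equation}\label{eq:necessary}
 \cQ_L-\cQ_R-\nabla\cU(W_R)\cdot\big(F(W_L)-F(W_R)\big)\ge0 .
\end{equation}
For $\cU=-\frac\gamma\sigma p_R^{1-q}p^q$ and $\cQ=u\,\cU$, the left-hand side equals $g_L$ at $(P,v)=(p_R,u_R)$, namely
\[
 c_L\Big(\Phi(p_R,p_L)-\frac{(p_R-p_L)^2}{2\gamma p_L}\Big).
\]
It is negative, because $\partial_P^2\Phi(P,p)<1/(\gamma p)$ for $P>p$. By continuity, \eqref{eq:necessary} also fails for the strictly convex entropies $-\rho(p/\rho^\gamma)^{1/(\gamma+a)}$ with small $a>0$. For these, neither scheme is entropy-stable, however small the time step.

In the same example, $u^*=u_R$, and \eqref{eq:HLLC} gives $e_L^*/e_L=1+\sigma z+\gamma\sigma z^2/2<(1-z)^{-\sigma}$ with $z=D/c_L$. So $s(W_L^*)>s_L$: the left HLLC wave has the wrong entropy jump, and \cref{th:HLLC} cannot be proved wave by wave.

\subsection{A large adiabatic index}
\label{sec:largegamma}

Some upper bound on $\gamma$ is needed in \cref{th:key}. Take equal densities and pressures, and $u_L=-u_R=u>0$. With $\kappa=u/\tilde c$, we have $\rho^*=\rho(1+\kappa)$ and $u^2/c^2=\kappa^2+\mathcal O(\kappa^4)$. Then \eqref{eq:energy} gives
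\[
 \frac{p^*}{p}-\Big(\frac{\rho^*}{\rho}\Big)^\gamma=\frac{\gamma\sigma(5-\gamma)}{6}\,\kappa^3+\mathcal O(\kappa^4).
\]
Hence \eqref{eq:key} fails for weak collisions when $\gamma>5$.

\subsection{An adiabatic index close to one}

Some lower bound on $\gamma$ is needed in \cref{lem:order}. Take $\gamma=1.05$ and two states at rest with $\rho_L=1$, $\rho_R=16$ and $c_R=1$. As $c_L\to0$,
\[
 \lambda_L\to-\sqrt{4/5}\approx-0.894,\qquad u^*\to-\frac{16/\gamma}{16+\sqrt{4/5}}\approx-0.902 .
\]
For small $c_L$, the contact thus leaves the fan, and the HLLC density $\rho_L^*$ is negative.

\section{Conclusions}
\label{sec:conclusion}

Einfeldt's wave speeds make the HLLE scheme entropy-stable for all $1<\gamma\le5/3$, and the HLLC scheme for all $9/8\le\gamma\le5/3$, although they do not enclose the exact Riemann fan. Both results rest on \cref{th:key}, which compares the entropy of the HLL state with the intermediate entropy of \cite{BMT}. The two fluxes may therefore be used unchanged in methods that require Tadmor's condition for the entropies \eqref{eq:entropies}.

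Several questions are not answered here. We do not know whether \cref{th:key} holds with Einfeldt's speeds for $5/3<\gamma\le5$. The exact threshold in \cref{lem:order} lies between $1.05$ and $9/8$, and the CFL condition of \cref{th:HLLC} is not claimed to be optimal. The speeds $\min_K(u_K-c_K)$ and $\max_K(u_K+c_K)$ of Davis \cite{Davis} do not always satisfy \eqref{eq:speeds} and are not covered, nor are more general equations of state.

\end{document}
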